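\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\title{Hamilton cycles span the cycle space of tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $t$-tough if one has to delete at least $tc$ vertices in order to split it into $c \geq 2$ components. We prove that, for some absolute constant $t$, the Hamilton cycles of every $t$-tough graph of odd order span its cycle space. A conjecture of Hefetz and Krivelevich on the Chv\'atal-Erd\H{o}s condition is a special case. More generally, for every $\varepsilon > 0$ and every $k \in [\varepsilon n, n]$, we show that the $k$-cycles of a sufficiently tough $n$-vertex graph generate, over the integers, every edge weighting that meets the obvious degree and divisibility conditions. The main step is a partition theorem: every sufficiently tough graph splits into a prescribed number of tough induced subgraphs, each containing many neighbours of every vertex. We combine it with a new criterion for generation by Hamilton cycles, and with the recently announced proof of Chv\'atal's toughness conjecture, which we use as a black box.
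\end{abstract}

\section{Introduction}

Consider an $n$-vertex graph $G = (V,E)$, and identify each of its subgraphs with the incidence vector of its edge set. The cycles of $G$ span a subspace $\mathcal{C}(G)$ of $\mathbb{F}_2^E$, called the \emph{cycle space} of $G$. We write $\mathcal{C}_k(G)$ for the span of the cycles of length $k$. When $k$ is even, $\mathcal{C}_k(G)$ lies in the subspace $\mathcal{C}_{\mathrm{even}}(G)$ formed by the members of $\mathcal{C}(G)$ with an even number of edges. For non-bipartite graphs, the equality $\mathcal{C}_n(G) = \mathcal{C}(G)$ therefore requires $n$ to be odd. The guiding question in the study of this equality is whether, for odd $n$, the natural sufficient conditions for Hamiltonicity already imply it, perhaps after their constants are adjusted.

This question has mostly been treated one condition at a time. Alspach, Locke, and Witte~\cite{ALW} dealt with Cayley graphs of abelian groups. Minimum degree conditions were studied by Heinig~\cite{Heinig}, by Christoph, Nenadov, and Petrova~\cite{CNP}, and by Hou and Yin~\cite{HY}. For random graphs, the threshold was located up to a constant factor in~\cite{CNP} and precisely by Hefetz and Krivelevich~\cite{HK1}; the hitting time version is due to Zhang, Sun, and Cheng~\cite{ZSC}. For $(n,d,\lambda)$-graphs with $d/\lambda \geq C$, the equality was proved in~\cite{CNP} under the assumption $d \geq C \log n$, and in~\cite{HK2} under the assumption $d \geq C \log n / \log(d/\lambda)$.

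Our starting point is the work of Hefetz and Krivelevich~\cite{HK} on the Chv\'atal-Erd\H{o}s condition $\kappa(G) \geq \alpha(G)$~\cite{CE}. They conjectured~\cite[Conjecture 1.3]{HK} that, for a suitable constant $c$, every graph of odd order with $\kappa(G) \geq c \alpha(G)$ satisfies $\mathcal{C}_n(G) = \mathcal{C}(G)$. They verified this under additional hypotheses, such as $\kappa(G) \geq c \log n$ or $\kappa(G) \geq c \alpha(G)^2$.

The spectral condition and the Chv\'atal-Erd\H{o}s condition are instances of a much weaker one. Let $c(G)$ be the number of components of $G$. The graph $G$ is \emph{$t$-tough} if $|X| \geq t \cdot c(G \setminus X)$ for every $X \subseteq V$ with $c(G \setminus X) \geq 2$. Hamiltonian graphs are $1$-tough, and Chv\'atal~\cite{Chvatal} conjectured in 1973 that some constant toughness suffices for Hamiltonicity. A proof was recently announced by Chen, Folz, and Shan. We quote their result as it is presented by Liu, Yang, and Zeng; it is the case $m = 0$ of~\cite[Lemma 3.1]{LYZ}.

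\begin{theorem}[\cite{CFS}] \label{th::CFS}
In a $10^{52}$-tough graph on at least three vertices, every edge lies in a Hamilton cycle.
\end{theorem}

Adding an edge preserves toughness, so these graphs are in fact Hamilton-connected.

\subsection{Our results}

We answer the question above for toughness.

\begin{theorem} \label{th::main}
There is an absolute constant $t$ such that $\mathcal{C}_n(G) = \mathcal{C}(G)$ for every $t$-tough graph $G$ of odd order $n$.
\end{theorem}

A graph with $\kappa(G) \geq t \alpha(G)$ is $t$-tough, so Theorem~\ref{th::main} implies the conjecture of Hefetz and Krivelevich. Since $(n,d,\lambda)$-graphs are $(d/\lambda - 2)$-tough~\cite{Brouwer}, it also covers all such graphs of odd order with $d/\lambda \geq t+2$. Tough graphs, however, form a far wider class. They can have bounded degree and linear diameter, and their cycle space need not be spanned by cycles of length $o(n)$.

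Theorem~\ref{th::main} follows from a statement over the integers, which applies to all linear cycle lengths. Let $\Lambda_k(G)$ be the subgroup of $\mathbb{Z}^E$ generated by the cycles of length $k$. For $x \in \mathbb{Z}^E$ and $v \in V$, put $d_x(v) = \sum_{e \ni v} x_e$.

\begin{definition}
Let $\Lambda^*_k(G)$ consist of all $x \in \mathbb{Z}^E$ such that every $d_x(v)$ is even, $k$ divides $\sum_{e \in E} x_e$, and, in the case $k = n$, the numbers $d_x(v)$ are all equal.
\end{definition}

Every $k$-cycle meets these conditions, so $\Lambda_k(G) \subseteq \Lambda^*_k(G)$. In tough graphs there are no other constraints. (The assumption $n > t$ below only excludes small complete graphs.)

\begin{theorem} \label{th::lattice}
For every $\varepsilon \in (0,1]$ there is an integer $t$ with the following property. If $G$ is a $t$-tough graph on $n > t$ vertices and $k$ is an integer with $\varepsilon n \leq k \leq n$, then $\Lambda_k(G) = \Lambda^*_k(G)$. Moreover, $\mathcal{C}_k(G) = \mathcal{C}(G)$ if $k$ is odd, and $\mathcal{C}_k(G) = \mathcal{C}_{\mathrm{even}}(G)$ if $k$ is even.
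\end{theorem}

This determines the span of the Hamilton cycles over every field. For instance, a real weighting $w$ of the edges of such a graph gives the same weight to all Hamilton cycles if and only if $w(uv) = g(u) + g(v)$ for some $g : V \to \mathbb{R}$. The linear lower bound on $k$ cannot be relaxed.

\begin{proposition} \label{prop::lower}
For all integers $t \geq 2$ and $n \geq 2t+2$, some $t$-tough $n$-vertex graph $G$ has an even cycle which belongs to no space $\mathcal{C}_k(G)$ with $k < n/t$.
\end{proposition}

The proof of Theorem~\ref{th::lattice} has two new ingredients, neither of which depends on Theorem~\ref{th::CFS}. The first is structural.

\begin{theorem} \label{th::partition}
For all positive integers $r$ and $s$ there is an integer $t$ such that every $t$-tough graph $G$ on more than $t$ vertices has a partition $V(G) = V_1 \cup \ldots \cup V_r$ with the following properties.
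\begin{enumerate}
\item[\emph{(a)}] $G[V_i]$ is $s$-tough for every $i$;
\item[\emph{(b)}] every vertex of $G$ has at least $s$ neighbours in every $V_i$;
\item[\emph{(c)}] $G[W]$ is $s$-tough for every $W \supseteq V_1$.
\end{enumerate}
\end{theorem}

Part (a) is the toughness analogue of the theorem of Hajnal~\cite{Hajnal} and Thomassen~\cite{Thomassen} on partitions of highly connected graphs. Part (b) has no counterpart for connectivity: take $K_{2t}$ and, for each set of $t$ of its vertices, add a new vertex adjacent to precisely that set. Theorem~\ref{th::partition} also yields a toughness analogue of Lov\'asz's path removal conjecture. Indeed, any two vertices are joined by a path with interior in $V_2$, and deleting the vertices of this path leaves an $(s-2)$-tough graph.

The second ingredient is a criterion which applies to arbitrary graphs.

\begin{theorem} \label{th::criterion}
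Let $G$ be an $n$-vertex graph with a partition $V(G) = V_1 \cup V_2 \cup V_3 \cup V_4$. Suppose that every vertex has at least five neighbours in every $V_i$, and that $G[V_i \setminus X]$ is Hamilton-connected for every $i$ and every set $X$ of at most three vertices. Then $\Lambda_n(G) = \Lambda^*_n(G)$.
\end{theorem}

This criterion replaces the parity switchers of~\cite{CNP}, on which the proofs in~\cite{HK} are based. A switcher is built around an even cycle that detects a putative obstruction, and is then removed from the graph. In a tough graph, every such cycle may have linear length. We instead traverse the cycle two edges at a time, and use a separate pair of Hamilton cycles for each step.

Theorem~\ref{th::CFS} is invoked once, to verify the hypothesis of Theorem~\ref{th::criterion} for the parts given by Theorem~\ref{th::partition}. An input of this strength is unavoidable, as Theorem~\ref{th::lattice} implies Chv\'atal's conjecture.

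Section~\ref{sec::prelim} collects notation and tools, and contains the proof of Theorem~\ref{th::criterion}. Theorem~\ref{th::partition} is proved in Section~\ref{sec::partition}. Theorems~\ref{th::main} and~\ref{th::lattice} and Proposition~\ref{prop::lower} are proved in Section~\ref{sec::cycles}.

\section{Preliminaries and tools} \label{sec::prelim}

No attempt is made to optimize constants. For a graph $F$ and a set of vertices $Y$, put $N_F(Y) = \bigcup_{v \in Y} N_F(v)$; note that this set may intersect $Y$. We write $\deg_F(v,U) = |N_F(v) \cap U|$. A graph is \emph{Hamilton-connected} if any two of its vertices are the ends of a Hamilton path.

The next two notions refer to an ambient graph $G$. For a positive integer $t$, a set $U \subseteq V(G)$ is \emph{$t$-solid} if $|U| > t$ and $G[U]$ is $t$-tough. A set $A$ \emph{$q$-expands into} $U$ if $|N_G(Y) \cap U| \geq q|Y|$ for every $Y \subseteq A$.

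\begin{observation} \label{obs::expand}
Let $A, B, U \subseteq V(G)$ and let $F \subseteq G$.
\begin{enumerate}
\item[\emph{(i)}] If $\deg_F(v,U) \geq a$ for all $v \in A$ and $\deg_F(u,A) \leq b$ for all $u \in U$, where $b > 0$, then $A$ $(a/b)$-expands into $U$.
\item[\emph{(ii)}] If both $A$ and $B$ $2q$-expand into $U$, then $A \cup B$ $q$-expands into $U$.
\item[\emph{(iii)}] If $A$ $q$-expands into $U$ for an integer $q$, then there are pairwise disjoint sets $P_v \subseteq N_G(v) \cap U$, for $v \in A$, each of size $q$.
\end{enumerate}
\end{observation}

\begin{proof}
For (i), count the edges of $F$ between $Y \subseteq A$ and $U$. For (ii), one of $A$ and $B$ contains at least half of any given $Y \subseteq A \cup B$. Part (iii) is Hall's theorem.
\end{proof}

\begin{observation} \label{obs::solid}
Let $U$ be $t$-solid.
\begin{enumerate}
\item[\emph{(i)}] Every independent set $I \subseteq U$ satisfies $|N_G(I) \cap U| \geq t|I|$. The graph $G[U]$ is connected, and it is not bipartite if $t \geq 2$.
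\item[\emph{(ii)}] If $|X| < t$, then $U \setminus X$ is $(t - |X|)$-solid.
\item[\emph{(iii)}] If $t \geq 4s$ and $A$ $4s$-expands into $U$, then $U \cup A$ is $s$-solid.
\end{enumerate}
\end{observation}

\begin{proof}
Deleting $N_G(I)$ from $G[U]$ isolates the vertices of $I$. This gives the inequality in (i), unless $I$ is a single vertex adjacent to all other vertices of $U$, in which case we use $|U| > t$. The rest of (i) follows, and (ii) is immediate.

For (iii), suppose that $G[U \cup A] \setminus X$ has $c \geq 2$ components. At most $1 + |X|/(4s)$ of them meet $U$. The union $Y$ of the others satisfies $N_G(Y) \cap U \subseteq X$, so $|Y| \leq |X|/(4s)$. Hence $|X| \geq 2s(c-1) \geq sc$.
\end{proof}

We need three known tools. The first is due to Enomoto, Jackson, Katerinis, and Saito.

\begin{theorem}[\cite{EJKS}] \label{th::factor}
For every positive even integer $f$, every $f$-tough graph on more than $f$ vertices has an $f$-factor, that is, an $f$-regular spanning subgraph.
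\end{theorem}

The second is a standard consequence of the Local Lemma. For each integer $m \geq 2$, fix an integer $q_m \geq 3m$ such that $3x^2 e^{-x/(24m)} \leq 1/(48m)$ for all $x \geq q_m$. A family of sets is \emph{$m$-dispersed} if, for some $x \geq q_m$, every member has at least $x$ elements and every element lies in at most $x^2$ members.

\begin{lemma} \label{lem::colour}
Let $\mathcal{P}$ be a union of at most three $m$-dispersed families of subsets of a finite set $W$. Then there is a partition $W = C_1 \cup \ldots \cup C_m$ such that $|P|/(2m) \leq |P \cap C_i| \leq 2|P|/m$ for all $P \in \mathcal{P}$ and all $i$.
\end{lemma}

\begin{proof}
Assign the elements to the parts independently and uniformly at random. Put $y_P = e^{-|P|/(24m)}$, so that $\sum_{P \ni v} y_P \leq 1/(48m)$ for every $v \in W$. By Chernoff's bounds, the requirement for $P$ fails with probability at most $2m y_P^3 \leq y_P^2$. Moreover,
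$$
\prod_{P' \in \mathcal{P} :\, P' \cap P \neq \emptyset} (1 - y_{P'}) \geq \exp \left( - \frac{2|P|}{48m} \right) = y_P.
$$
The general Local Lemma (see~\cite{AS}) therefore applies with the weights $y_P$.
\end{proof}

The third is a form of a theorem of Aharoni and Berger~\cite{AB}. For completeness we give a direct proof, which follows the method of Haxell~\cite{Haxell}.

\begin{lemma} \label{lem::AB}
Let $M$ be a matroid and let $\Gamma$ be a graph, both on the finite set $\Omega$. Suppose that whenever $Y, D \subseteq \Omega$ satisfy $d := \rk(\Omega) - \rk(Y) > 0$ and $|D| \leq 2d$, some element lies outside $\spn(Y) \cup D \cup N_\Gamma(D)$. Then some basis of $M$ is an independent set of $\Gamma$.
\end{lemma}

\begin{proof}
Call $J \subseteq \Omega$ \emph{optimal} if it has maximum size among the sets that are independent in both $M$ and $\Gamma$. Suppose that optimal sets are not bases. Given an optimal $J$ and elements $x_1, \ldots, x_m$, where $m \geq 0$, put
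$$
Y_i = N_\Gamma(x_i) \cap J, \qquad J_i = J \setminus \bigcup_{j \leq i} Y_j, \qquad D_i = \bigcup_{j \leq i} (Y_j \cup \{x_j\}).
$$
Call $(J; x_1, \ldots, x_m)$ a \emph{chain} if $x_i \notin \spn(J_{i-1}) \cup D_{i-1} \cup N_\Gamma(D_{i-1})$ for all $i \leq m$, and $Y_i \neq \emptyset$ for all $i < m$. In a chain, the elements $x_i$ are distinct and lie outside $J$, and the sets $Y_i$ are disjoint. Choose a chain for which $(|Y_1|, \ldots, |Y_m|, \infty)$ is lexicographically least.

If $m = 0$ or $Y_m \neq \emptyset$, then $\rk(\Omega) - \rk(J_m) > \sum_i |Y_i| \geq |D_m|/2$. By the hypothesis the chain can then be extended, contrary to its choice. So $x_m$ has no neighbour in $J$, and as $J$ is optimal, $J + x_m$ contains a circuit $C$. Since $x_m \notin \spn(J_{m-1})$, there is a least $i < m$ such that $C$ contains some $y \in Y_i$. The set $J' = J + x_m - y$ is optimal. For every $j \leq i$ we have $C \subseteq J_{j-1} + x_m$, so $J_{j-1} + x_m - y$ and $J_{j-1}$ have the same span; also, $x_j$ is not adjacent to $x_m$. Thus $(J'; x_1, \ldots, x_i)$ is a chain with vector $(|Y_1|, \ldots, |Y_{i-1}|, |Y_i| - 1, \infty)$, a contradiction.
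\end{proof}

Applied to a partition matroid, Lemma~\ref{lem::AB} gives the following version of Haxell's theorem on independent transversals.

\begin{corollary} \label{cor::Haxell}
If a graph has maximum degree less than $b$, then any pairwise disjoint sets of more than $2b$ vertices each have an independent transversal.
\end{corollary}

\subsection{A criterion for generation by Hamilton cycles}

Call $x \in \mathbb{Z}^{E(G)}$ \emph{balanced} if $d_x(v) = 0$ for every vertex $v$, and let $\mathcal{B}(G)$ be the group of balanced vectors. We regard $\mathcal{B}(G[W])$ as a subgroup of $\mathcal{B}(G)$. A closed walk with edges $e_1, \ldots, e_{2m}$, in this order, has the \emph{alternating vector} $e_1 - e_2 + \ldots + e_{2m-1} - e_{2m}$, which is balanced. These vectors generate $\mathcal{B}(G)$. Indeed, given a balanced $x$, take $|x_e|$ copies of each edge $e$, carrying the sign of $x_e$. Pairing the positive copies with the negative ones at every vertex splits them into closed walks with alternating signs.

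\begin{lemma} \label{lem::glue}
Let $W \subseteq V(G)$, and let $T \subseteq G$ consist of $G[W]$ and exactly one edge from each vertex outside $W$ to $W$. Let $\Lambda$ be a subgroup of $\mathbb{Z}^{E(G)}$ containing $\mathcal{B}(G[W])$. Suppose that every edge of $E(G) \setminus E(T)$ lies inside a set $W'$ such that $T[W']$ is connected and non-bipartite, and $\mathcal{B}(G[W']) \subseteq \Lambda$. Then $\mathcal{B}(G) \subseteq \Lambda$.
\end{lemma}

\begin{proof}
The ends of an edge $e \notin E(T)$ are joined by a walk of odd length in the corresponding graph $T[W']$. Hence $\Lambda$ contains a balanced vector which equals $1$ on $e$ and vanishes outside $E(T) \cup \{e\}$. By subtracting multiples of such vectors, we can turn any balanced vector into one supported on $T$. The vertices outside $W$ are leaves of $T$, so the resulting vector lies in $\mathcal{B}(G[W])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th::criterion}]
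Write $\Lambda = \Lambda_n(G)$. We first show that $\mathcal{B}(G \setminus V_1) \subseteq \Lambda$. Fix $v \in V_1$. For every $y \notin V_1$, fix a path $P_y$ from $v$ to $y$ with vertex set $V_1 \cup \{y\}$. Such a path exists because $G[V_1]$ is Hamilton-connected and $y$ has a neighbour in $V_1 \setminus \{v\}$.

Let $(y,z,u)$ be a path in $G \setminus V_1$, and put $V_i' = V_i \setminus \{y,z,u\}$. Each $G[V_i']$ is Hamilton-connected, and every vertex has at least two neighbours in each $V_i'$. Hence there is a path $Q$ from $z$ to $v$ with interior $V_2'$. There is also a path $Q'$ from $y$ to $u$ with interior $V_3' \cup V_4'$: choose an edge $ab$ with $a \in V_3'$ and $b \in V_4'$, go from $y$ through all of $V_3'$ to $a$, and go from $b$ through all of $V_4'$ to $u$. Both
$$
P_y + Q' + uz + Q \qquad \text{and} \qquad P_u + Q' + yz + Q
$$
are Hamilton cycles of $G$. Taking their difference, we obtain
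\begin{equation} \label{eq::step}
yz - zu \equiv P_y - P_u \pmod{\Lambda}.
\end{equation}
This congruence holds trivially when $y = u$. Now let $(y_0, z_0, y_1, z_1, \ldots, y_m = y_0)$ be a closed walk of even length in $G \setminus V_1$. By~\eqref{eq::step}, its alternating vector is congruent to $\sum_{j=0}^{m-1} (P_{y_j} - P_{y_{j+1}}) = 0$. So $\mathcal{B}(G \setminus V_1) \subseteq \Lambda$.

By symmetry, $\mathcal{B}(G \setminus V_i) \subseteq \Lambda$ for every $i$. Each edge of $G$ avoids one of $V_1, V_2, V_3$. The graph $G[V_4]$ is connected and non-bipartite, being Hamilton-connected with at least three vertices. Lemma~\ref{lem::glue}, applied with $W = V_4$ and the sets $W' = V(G) \setminus V_i$ for $i \leq 3$, gives $\mathcal{B}(G) \subseteq \Lambda$. Finally, we have seen that $G$ has a Hamilton cycle $H$, and every member of $\Lambda_n^*(G)$ differs from an integer multiple of $H$ by a balanced vector.
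\end{proof}

\section{Partitioning tough graphs} \label{sec::partition}

This section is devoted to Theorem~\ref{th::partition}. A random partition will not do, since $G$ may have linearly many vertex cuts of bounded size. We show instead that a set which is well distributed with respect to a regular factor becomes tough once a very sparse set of vertices is added to it. Iterating this gives a nested sequence of ever sparser tough sets. The parts are made from the differences between these sets, and the last set of the sequence supplies the vertices that connect each part.

Some of the basic devices also occur in the construction of Chen, Folz, and Shan, as described in~\cite{LYZ}, and we borrow them from there: regular factors, sampling by the Local Lemma, and the use of Hall's theorem to lead leftover vertices into tough pieces. The behaviour of toughness under random sampling is studied by Christoph, Hunter, and Sudakov~\cite{CHS}.

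\begin{definition}
A set $U \subseteq V(G)$ is an \emph{$(h,q)$-frame} if it can be partitioned into $h$-solid sets, called \emph{blocks}, and a (possibly empty) set $L$ which $q$-expands into $U$.
\end{definition}

Our first lemma produces frames.

\begin{lemma} \label{lem::frame}
Let $h$ and $\ell$ be positive integers, let $W$ be $4h\ell$-solid, and let $Q \subseteq W$. There is a family $\mathcal{L}$ of pairwise disjoint $\ell$-subsets of $W$ with the following property. If a set $Q'$ $2q$-expands into $Q$, and $|P \cap (Q \cup Q')| \geq 2q$ for every $P \in \mathcal{L}$, then $Q \cup Q'$ is an $(h,q)$-frame.
\end{lemma}

\begin{proof}
Abbreviate $\alpha(G[Y])$ to $\alpha(Y)$. We first check that every non-empty set $Y$ with $|Y| \geq 4h \alpha(Y)$ contains an $h$-solid set. Take a minimal non-empty $S \subseteq Y$ with $|S| \geq 4h\alpha(S) - 2h$; then $|S| \geq 2h$. If $G[S] \setminus X$ has components $A_1, \ldots, A_c$ with $c \geq 2$, then minimality gives
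$$
|S| - |X| \leq \sum_{i=1}^c (4h\alpha(A_i) - 2h) \leq 4h\alpha(S) - 2hc \leq |S| - 2h(c-1).
$$
Thus $|X| \geq hc$, and $S$ is $h$-solid.

Choose a maximal family of disjoint $h$-solid subsets of $Q$, and let $L$ be the rest of $Q$. Every $Y \subseteq L$ contains an independent set of size at least $|Y|/(4h)$. By Observation~\ref{obs::solid}(i), the set $L$ $\ell$-expands into $W$. Let $\mathcal{L} = \{P_v : v \in L\}$ be given by Observation~\ref{obs::expand}(iii). If $Q'$ is as in the statement, then both $L$ and $Q'$ $2q$-expand into $Q \cup Q'$. Hence $L \cup (Q' \setminus Q)$ $q$-expands into $Q \cup Q'$, as required.
\end{proof}

A family $\mathcal{P}$ of vertex sets is \emph{$\Delta$-bounded} if its members have size at most $\Delta$ and no vertex lies in more than $\Delta$ of them. Given such a family and a graph $F$ of maximum degree at most $\Delta$, call two vertices \emph{close} if they coincide, have a common neighbour in $F$, or lie in a common member of $\mathcal{P}$. Every vertex is close to at most $3\Delta^2$ vertices.

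The next lemma is the core of the argument. It makes several frames tough at once, using disjoint sets of new vertices. The sets $R, U_1, \ldots, U_r$ in its statement are allowed to intersect.

\begin{lemma} \label{lem::connect}
Let $r, s, \Delta$ be positive integers and put $h = 800 r s \Delta^3$. Let $F \subseteq G$ have maximum degree at most $\Delta$, and let $\mathcal{P}$ be a $\Delta$-bounded family. Let $R$ be $h$-solid, and let $U_1, \ldots, U_r$ be $(h,10s)$-frames such that, for every $i$,
$$
\deg_F(v, U_i) \geq 20s \ \text{ for all } v \in R, \qquad \deg_F(u, R) \geq 1 \ \text{ for all } u \in U_i.
$$
Then there are pairwise disjoint sets $Z_1, \ldots, Z_r \subseteq R$ such that every $U_i \cup Z_i$ is $s$-solid, and $Z_1 \cup \ldots \cup Z_r$ has at most two vertices in each member of $\mathcal{P}$ and in each neighbourhood $N_F(v)$.
\end{lemma}

\begin{proof}
Fix $i$, and let $L_i$ be the part of $U_i$ outside the blocks. We start by leading every vertex of $U_i$ to a block. By Observation~\ref{obs::expand}(iii), there are injections $a, b : L_i \to U_i$ with disjoint images, each mapping every vertex to one of its neighbours. For $u \in L_i$, follow the walk
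$$
u, \ a(u), \ b(a(u)), \ b^2(a(u)), \ \ldots
$$
until it enters a block. Since $a$ and $b$ are injective and have disjoint images, a vertex equals $b^j(a(u))$ for at most one pair $(j,u)$. In particular, the walk terminates. Let $T_i(u)$ be its vertex set and let $\beta_i(u)$ be the block in which it ends. If $u$ lies in a block, let $\beta_i(u)$ be this block and put $T_i(u) = \{u\}$. Every vertex belongs to $T_i(u)$ for at most two choices of $u \in U_i$.

Next we attach $R$ to $U_i$. Any $j$ blocks have together at least $jh/\Delta$ neighbours in $R$ in the graph $F$. By Hall's theorem, there is thus a map $\varphi_i : R \to U_i$ such that $v\varphi_i(v) \in E(F)$ for every $v \in R$, and at least $h/\Delta$ vertices are mapped into each block. Put $\lambda_i = \beta_i \circ \varphi_i$. Let $H_i$ be the multigraph on the blocks of $U_i$ which has, for each edge $uv$ of $G[R]$, an edge (possibly a loop) between $\lambda_i(u)$ and $\lambda_i(v)$. We identify $E(H_i)$ with $E(G[R])$.

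\begin{claim} \label{cl::supply}
Partition $V(H_i)$ into $p \geq 2$ non-empty classes, and let $X \subseteq R$ satisfy $|X| < hp/(4\Delta)$. Then some edge of $G[R] \setminus X$ joins two different classes in $H_i$.
\end{claim}

\begin{proof}
Under $\lambda_i$, the classes pull back to a partition of $R$ into $p$ sets of size at least $h/\Delta$. More than $3p/4$ of these sets are not contained in $X$. If the claim fails, then $G[R] \setminus X$ has more than $3p/4 > 1$ components. As $R$ is $h$-solid, this gives $|X| > 3hp/4$, a contradiction.
\end{proof}

In particular, each $H_i$ is connected. Put $K = 16s$, and let $M$ be the direct sum of $K$ copies of the graphic matroid of each of $H_1, \ldots, H_r$. Every element of $M$ corresponds to an edge of $G[R]$. Join two distinct elements in a graph $\Gamma$ if an end of one of the corresponding edges is close to an end of the other.

We verify the hypothesis of Lemma~\ref{lem::AB}. Let $Y$, $D$, and $d$ be as in that lemma. In one of the $rK$ summands, the edges of $Y$ form a spanning subgraph of some $H_i$ with $p \geq 1 + d/(rK)$ components. Let $X$ be the set of vertices of $R$ that are close to an end of an edge corresponding to an element of $D$. Since $h = 50rK\Delta^3$, we have
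$$
|X| \leq 4d \cdot 3\Delta^2 \leq 12 r K \Delta^2 p < hp/(4\Delta).
$$
By Claim~\ref{cl::supply}, some edge avoiding $X$ joins two of the $p$ components. Its copy in this summand lies outside $\spn(Y) \cup D \cup N_\Gamma(D)$.

Lemma~\ref{lem::AB} now provides $K$ spanning trees of every $H_i$ such that, across all $rK$ trees, ends of different edges are never close. Let $Z_i \subseteq R$ be the set of ends of the edges of the $K$ trees of $H_i$. The sets $Z_i$ are pairwise disjoint. A member of $\mathcal{P}$, or a neighbourhood in $F$, meets at most one tree edge, and so contains at most two vertices of $Z_1 \cup \ldots \cup Z_r$.

It remains to show that $U_i \cup Z_i$ is $s$-solid. This set contains a block, and hence more than $s$ vertices. Let $X \subseteq U_i \cup Z_i$, and suppose that $G' = G[U_i \cup Z_i] \setminus X$ has $c \geq 2$ components. Write $c = c_1 + c_2$, where $c_1$ counts the components that meet a block.

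For an edge $uv$ of one of the $K$ trees of $H_i$, define its \emph{route} to be $\{u,v\} \cup T_i(\varphi_i(u)) \cup T_i(\varphi_i(v))$. This set is connected in $G[U_i \cup Z_i]$ and meets the blocks $\lambda_i(u)$ and $\lambda_i(v)$. Ends of different tree edges are distinct and have distinct images under $\varphi_i$, so each vertex lies in at most three routes. Hence, in one of the trees, at most $3|X|/K$ routes meet $X$. Removing the corresponding edges splits this tree into at most $1 + 3|X|/K$ subtrees. Each block $S$ is $h$-solid, so the vertices of $S \setminus X$ can be brought into one component by adding at most $|X \cap S|/h$ edges. After adding these edges to $G'$ for all blocks, at most $1 + 3|X|/K$ components meet a block. Each added edge lowers the number of such components by at most one, and therefore
$$
c_1 \leq 1 + \frac{3|X|}{K} + \frac{|X|}{h} \leq 1 + \frac{|X|}{4s}.
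$$

Let $Y \subseteq L_i \cup Z_i$ be the union of the other $c_2$ components. By Observation~\ref{obs::expand}(i), the set $Z_i$ $10s$-expands into $U_i$. The same holds for $L_i$, so $L_i \cup Z_i$ $5s$-expands into $U_i$. Since $N_G(Y) \cap U_i \subseteq X \cup Y$, we get $5s|Y| \leq |X| + |Y|$, and hence $c_2 \leq |Y| \leq |X|/(4s)$. Altogether, $|X| \geq 2s(c-1) \geq sc$.
\end{proof}

Combining the last two lemmas, we can make a single well distributed set tough.

\begin{lemma} \label{lem::extend}
For all positive integers $s$ and $\Delta$ there is an integer $\tau(s,\Delta) \geq \Delta$ with the following property. Let $W$ be $\tau(s,\Delta)$-solid, let $F \subseteq G[W]$ have maximum degree at most $\Delta$, and let $\mathcal{P}$ be a $\Delta$-bounded family. Suppose that $Q \subseteq W$ satisfies $\deg_F(v,Q) \geq 20s$ for all $v \in W$. Then there is a set $Z \subseteq W$ such that $Q \cup Z$ is $s$-solid, and $Z$ has at most three vertices in each member of $\mathcal{P}$ and in each neighbourhood $N_F(v)$.
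\end{lemma}

\begin{proof}
Put $h = 800s\Delta^3$, $\ell = 140s\Delta^2$, and $\tau(s,\Delta) = 4h\ell$. Let $\mathcal{L}$ be given by Lemma~\ref{lem::frame}, and split each of its members into $20s$ sets of size $7\Delta^2$. By Corollary~\ref{cor::Haxell}, these sets have a transversal $Q'$ in which no two distinct vertices are close. Thus $Q'$ contains $20s$ vertices of every member of $\mathcal{L}$, and at most one vertex of each member of $\mathcal{P}$ and of each $N_F(v)$. By Observation~\ref{obs::expand}(i), it $20s$-expands into $Q$. So $U_1 = Q \cup Q'$ is an $(h,10s)$-frame. Apply Lemma~\ref{lem::connect} with $r = 1$ and $R = W$, and put $Z = Q' \cup Z_1$.
\end{proof}

It follows that every sufficiently tough set contains a sparse tough set.

\begin{lemma} \label{lem::sparse}
For all positive integers $s$, $\Delta$, and $m \geq 2$ there is an integer $\tau'(s,\Delta,m) \geq s$ with the following property. Let $W$ be $\tau'(s,\Delta,m)$-solid. Let $\mathcal{P}$ be a $\Delta$-bounded family of subsets of $W$ which is a union of at most two $m$-dispersed families. Then there is an $s$-solid set $R \subseteq W$ such that $|P|/(2m) \leq |P \cap R| \leq 3|P|/m$ for every $P \in \mathcal{P}$.
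\end{lemma}

\begin{proof}
Fix an even $f \geq \max\{\Delta, q_m, 40ms\}$ and put $\tau'(s,\Delta,m) = \tau(s,f)$. By Theorem~\ref{th::factor}, the graph $G[W]$ has an $f$-factor $F$. Its neighbourhoods form an $m$-dispersed family. Apply Lemma~\ref{lem::colour} to the union of this family and $\mathcal{P}$, and put $Q = C_1$. Then $\deg_F(v,Q) \geq f/(2m) \geq 20s$ for all $v \in W$. Take $Z$ from Lemma~\ref{lem::extend} and put $R = Q \cup Z$. Every $P \in \mathcal{P}$ has at least $q_m \geq 3m$ elements, so $|P|/(2m) \leq |P \cap R| \leq 2|P|/m + 3 \leq 3|P|/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th::partition}]
Put $\sigma = 4s$ and $m = 20\sigma \cdot 6^{2r}$. Fix an even integer $f$ with $f/(2m)^{2r} \geq \max\{q_m, \sqrt{f}\}$, and put
$$
h = 800 r \sigma f^3, \qquad \ell = 2q_m, \qquad \Delta = f + \ell.
$$
Define $t_{2r} = 4h\ell$ and $t_{j-1} = \tau'(t_j, \Delta, m)$ for $j = 2r, \ldots, 1$. We prove the theorem with $t = t_0$. By Theorem~\ref{th::factor}, the graph $G$ has an $f$-factor $F$.

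We construct sets $V(G) = R_0 \supseteq R_1 \supseteq \ldots \supseteq R_{2r}$ such that $R_j$ is $t_j$-solid and
\begin{equation} \label{eq::ratio}
\frac{1}{2m} \deg_F(v,R_{j-1}) \leq \deg_F(v,R_j) \leq \frac{3}{m} \deg_F(v,R_{j-1}) \qquad \text{for all } v \in V(G).
\end{equation}
Suppose that $R_0, \ldots, R_{j-1}$ have been chosen. The sets $N_F(v) \cap R_{j-1}$, for $v \in V(G)$, have size at least $f/(2m)^{2r}$, and each vertex lies in at most $f$ of them. They thus form an $m$-dispersed family. If $j$ is even, we use a second family as well. Let $\mathcal{L}_j$ be given by Lemma~\ref{lem::frame} for $W = R_{j-2}$ and $Q = R_{j-2} \setminus R_{j-1}$. The second family consists of those sets $P \cap R_{j-1}$, with $P \in \mathcal{L}_j$, that have at least $\ell/2 = q_m$ elements. These sets are disjoint, so this family is also $m$-dispersed. The union of the two families is $\Delta$-bounded. Lemma~\ref{lem::sparse} gives a $t_j$-solid set $R_j \subseteq R_{j-1}$ which satisfies~\eqref{eq::ratio} and, if $j$ is even,
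\begin{equation} \label{eq::lists}
|P \cap R_j| \leq \max\{\ell/2, 3\ell/m\} = \ell/2 \qquad \text{for all } P \in \mathcal{L}_j.
\end{equation}

Put $R = R_{2r}$ and $U_i = R_{2i-2} \setminus R_{2i}$ for $1 \leq i \leq r$. These sets partition $V(G)$. We claim that each $U_i$ is an $(h,10\sigma)$-frame. Let $j = 2i$, and write $U_i = Q \cup Q'$, where $Q = R_{j-2} \setminus R_{j-1}$ and $Q' = R_{j-1} \setminus R_j$. By~\eqref{eq::ratio}, every vertex $v$ satisfies
\begin{equation} \label{eq::degrees}
\deg_F(v,Q) \geq \frac{f}{2(2m)^{j-2}} \geq 20\sigma \qquad \text{and} \qquad \deg_F(v,R_{j-1}) \leq f \left( \frac{3}{m} \right)^{j-1}.
\end{equation}
The ratio of the two bounds involving $f$ is $m/6^{j-1} \geq 20\sigma$. By Observation~\ref{obs::expand}(i),
\begin{equation} \label{eq::into}
R_{j-1} \text{ $20\sigma$-expands into } R_{j-2} \setminus R_{j-1}.
\end{equation}
In particular, $Q'$ $20\sigma$-expands into $Q$. By~\eqref{eq::lists}, every member of $\mathcal{L}_j$ has at least $\ell/2 \geq 20\sigma$ vertices in $U_i$. The claim now follows from the choice of $\mathcal{L}_j$.

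The set $R$ is $h$-solid. By~\eqref{eq::ratio} and~\eqref{eq::degrees}, every vertex $v$ satisfies $\deg_F(v,R) \geq 1$ and $\deg_F(v,U_i) \geq 20\sigma$. Apply Lemma~\ref{lem::connect} with the parameters $r, \sigma, f$ and with $\mathcal{P} = \emptyset$. We obtain disjoint sets $Z_1, \ldots, Z_r \subseteq R$ such that every $U_i \cup Z_i$ is $\sigma$-solid. Put $V_i = U_i \cup Z_i$ for $i \geq 2$, and let $V_1 \supseteq U_1 \cup Z_1$ consist of all remaining vertices. Then (b) holds, and (a) holds for $i \geq 2$. Every $W \supseteq V_1$ has the form $U_1 \cup Z_1 \cup A$ with $A \subseteq R_1$, and $A$ $4s$-expands into $U_1$ by~\eqref{eq::into} with $j = 2$. Hence $W$ is $s$-solid by Observation~\ref{obs::solid}(iii). This proves (c), and with it the remaining case of (a).
\end{proof}

\section{Long cycles in tough graphs} \label{sec::cycles}

We now derive Theorems~\ref{th::main} and~\ref{th::lattice}, starting with Hamilton cycles.

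\begin{lemma} \label{lem::Hamilton}
There is an integer $t^* \geq 3$ such that every $t^*$-solid set $W$ satisfies the following: $G[W]$ is Hamiltonian, and $\Lambda_{|W|}(G[W]) = \Lambda^*_{|W|}(G[W])$.
\end{lemma}

\begin{proof}
Let $t^* \geq 10^{52}$ be large enough for Theorem~\ref{th::partition} to apply with $r = 4$ and $s = 10^{52} + 3$, and apply that theorem to $G[W]$. By (a) and (b), the four parts are $s$-solid. By Observation~\ref{obs::solid}(ii) and Theorem~\ref{th::CFS}, each of them induces a graph that is Hamilton-connected after the deletion of any set of at most three vertices. So Theorem~\ref{th::criterion} applies; its proof also exhibits a Hamilton cycle.
\end{proof}

For shorter cycles we need a tough set of a prescribed size.

\begin{lemma} \label{lem::size}
For every positive integer $s$ and every $\varepsilon \in (0,1]$ there is an integer $t$ with the following property. If $G$ is a $t$-tough graph on $n > t$ vertices and $k \in [\varepsilon n, n]$ is an integer, then some $s$-solid set of size $k$ contains at least $s$ neighbours of every vertex of $G$.
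\end{lemma}

\begin{proof}
Put $m = \lceil 68s/\varepsilon \rceil$, fix an even $f \geq \max\{q_m, 6m\}$, and put $t = \tau(4s,f)$. Let $F$ be an $f$-factor of $G$. Apply Lemma~\ref{lem::colour} to the neighbourhoods of $F$ to obtain a partition $V(G) = C_1 \cup \ldots \cup C_m$, and put $C_{m+1} = \emptyset$. Since $f|C_i| = \sum_v \deg_F(v,C_i)$, we have $n/(2m) \leq |C_i| \leq 2n/m$ for all $i \leq m$.

Let $j \leq m$ be the largest index with $|C_1 \cup \ldots \cup C_j| \leq k$. Then $2n(j+1)/m \geq k \geq \varepsilon n$, and so $j - 1 \geq 32s$. Put $Q = C_1 \cup \ldots \cup C_{j-1}$ and $B = C_j \cup C_{j+1}$. Every vertex $v$ satisfies
$$
\deg_F(v,Q) \geq 16sf/m \geq 80s \qquad \text{and} \qquad \deg_F(v,B) \leq 4f/m,
$$
so $B$ $4s$-expands into $Q$. By Lemma~\ref{lem::extend}, there is a set $Z$ such that $Q \cup Z$ is $4s$-solid and $\deg_F(v,Z) \leq 3$ for all $v$. Hence $|Z| \leq 3n/f \leq |C_j|$, which gives $|Q \cup Z| \leq k \leq |Q \cup B|$. Add vertices of $B$ to $Q \cup Z$ until the set has size $k$. The resulting set is $s$-solid by Observation~\ref{obs::solid}(iii), and it contains $Q$.
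\end{proof}

\begin{proof}[Proof of Theorems~\ref{th::main} and~\ref{th::lattice}]
Let $t$, and then the $k$-set $W$, be given by Lemma~\ref{lem::size} with $s = 8t^* + 2$. Write $\Lambda = \Lambda_k(G)$. Suppose that $X \subseteq W$ and $A \subseteq V(G) \setminus W$ satisfy $|X| = |A| \leq 2$, and put $W' = (W \setminus X) \cup A$. The set $W \setminus X$ is $8t^*$-solid and contains at least $8t^*$ neighbours of every vertex, so $A$ $4t^*$-expands into it. By Observation~\ref{obs::solid}(iii), the set $W'$ is $t^*$-solid. Lemma~\ref{lem::Hamilton} then shows that
\begin{equation} \label{eq::exchange}
G[W'] \text{ is Hamiltonian} \qquad \text{and} \qquad \mathcal{B}(G[W']) \subseteq \Lambda.
\end{equation}
This includes the case $W' = W$. Fix a Hamilton cycle $H$ of $G[W]$.

We first prove that $\mathcal{B}(G) \subseteq \Lambda$. Choose $T$ as in Lemma~\ref{lem::glue}. Given an edge $e \notin E(T)$, let $A = e \setminus W$, and choose $X \subseteq W \setminus (e \cup N_T(A))$ with $|X| = |A|$. Then $e$ lies inside $W'$. By Observation~\ref{obs::solid}(i), the graph $G[W \setminus X]$ is connected and non-bipartite, and hence so is $T[W']$. In view of~\eqref{eq::exchange}, Lemma~\ref{lem::glue} gives $\mathcal{B}(G) \subseteq \Lambda$.

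Now let $x \in \Lambda^*_k(G)$. We wish to show that $x \in \Lambda$. After subtracting a multiple of $H$, we may assume that $\sum_e x_e = 0$, so that the degrees $d_x(v)$ are even and sum to zero. If $k = n$, then they are also equal, so $x$ is balanced and we are done. Suppose that $k < n$. For any $u \in W$ and $v \notin W$, there is by~\eqref{eq::exchange} a cycle $H'$ with vertex set $(W \setminus \{u\}) \cup \{v\}$. The vector $H' - H \in \Lambda$ has degree $2$ at $v$, degree $-2$ at $u$, and degree $0$ elsewhere. The pairs $uv$ of this kind form a connected graph on $V(G)$, so some integer combination $x'$ of these vectors has the same degrees as $x$. Then $x - x'$ is balanced, and again $x \in \Lambda$. Thus $\Lambda_k(G) = \Lambda^*_k(G)$.

We turn to the cycle space. Let $D \in \mathcal{C}_{\mathrm{even}}(G)$. As $G$ is connected, some closed walk traverses precisely the edges of $D$ an odd number of times: combine Euler tours of the components of $D$ with connecting paths, each traversed twice. This walk has even length. Its alternating vector lies in $\mathcal{B}(G) \subseteq \Lambda$ and reduces to $D$ modulo $2$. Hence $\mathcal{C}_{\mathrm{even}}(G) \subseteq \mathcal{C}_k(G)$, with equality if $k$ is even. If $k$ is odd, then $\mathcal{C}_k(G)$ also contains the odd cycle $H$, and so equals $\mathcal{C}(G)$. This proves Theorem~\ref{th::lattice}.

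Theorem~\ref{th::main} is the case $k = n$, except when $n \leq t$. In that case $G$ is complete, and we may assume that $n \geq 5$. Every $4$-cycle of $K_n$ is the symmetric difference of two Hamilton cycles, and the $4$-cycles span $\mathcal{C}_{\mathrm{even}}(K_n)$. Since $n$ is odd, the conclusion holds here too.
\end{proof}

It remains to show that cycles of sublinear length do not suffice.

\begin{proof}[Proof of Proposition~\ref{prop::lower}]
Let $G$ be the $t$th power of the cycle $(1, 2, \ldots, n, 1)$. If $G \setminus X$ has $c \geq 2$ components, then $X$ contains $c$ disjoint cyclic intervals of $t$ vertices each. So $G$ is $t$-tough.

Call an edge $uv$ \emph{long} if the integers $u$ and $v$ differ by more than $t$. Assign to a step from $u$ to $v$ the unique integer in $[-t,t]$ that is congruent to $v - u$ modulo $n$. This integer is $v - u \pm n$ if $uv$ is long, and $v - u$ otherwise. Along a cycle of length $k < n/t$, these integers sum to a multiple of $n$ of absolute value less than $n$, that is, to zero. Hence every member of $\mathcal{C}_k(G)$ has an even number of long edges. On the other hand, the cycles $(1, 2, 3, \ldots, n, 1)$ and $(1, 3, 4, \ldots, n, 1)$ have exactly one long edge each, and one of them has even length.
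\end{proof}

\end{document}
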